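\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nan}{\mathcal N_{\mathrm{an}}}
\newcommand{\mphi}{\mathfrak m_\phi}
\newcommand{\cc}{\mathbb C}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[On the modular index formula]{On the index formula for modular spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
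\subjclass[2020]{58B34; 46L51, 46L80, 19K56}
\keywords{Modular spectral triple, Chern character, twisted index pairing, KMS-condition, pair of projections.}

\begin{abstract}
We give a short proof of Kaad's theorem that the twisted index of a modular unitary is computed by the Chern character of a finitely summable modular spectral triple. The proof includes the construction of the character and uses no noncommutative $L^p$-spaces. A dyadic decomposition of the resolvent places the relevant products of commutators in the domain of the weight, and the index formula then reduces to an identity for two projections in the centralizer. The only input from modular theory is the KMS-condition. As a consequence, the von Neumann algebra need not be semifinite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let us begin with the index formula for an odd finitely summable spectral triple $(\cA,\mathcal H,D)$. Put $P=1_{[0,\infty)}(D)$ and $F=2P-1$. For a unitary $u\in\cA$, the index of the Toeplitz operator $PuP$ is a multiple of the trace of $F([F,u][F,u^*])^n$ for large $n$, see \cite[IV.1]{Con}. Examples coming from KMS-states and quantum groups suggest that the trace should be replaced by a weight $\phi$ on a von Neumann algebra $\cN$, see \cite{NT,CPR,CNNR,RS}. This leads to the modular spectral triples of Kaad \cite{Kaa}, where the resolvent of $D$ is summable in the centralizer of $\phi$ and the commutators with $D$ may be twisted as in \cite{CM}.

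The commutators $[F,x]$ usually lie outside the centralizer, so the first problem is the following:

\medskip
\emph{Why can the weight be evaluated on a product of commutators?}
\medskip

Kaad answers this by choosing a trace $\tau$ on $\cN$ and constructing a scale of derived $L^p$-spaces from the Radon--Nikodym derivative of $\phi$. He proves H\"older inequalities, inclusions and a twisted trace property for these spaces, and compares them with the $L^p$-spaces of the centralizer. Rennie, Sitarz and Yamashita \cite{RSY} work with the ordinary domain $\mphi$ of the weight, but for them the integrability of products of commutators is part of the definition of a modular Fredholm module.

We shall see that this integrability follows from a geometric series. Each commutator is an analytic operator times $\rho=\sum_j2^{-j}e_j$, where the $e_j$ are the dyadic spectral projections of $1+|D|$. We multiply out a product of commutators and estimate each term by the weight of its projection $e_j$ of lowest index. This gives the first of the two theorems stated in the introduction of \cite{Kaa}. Below, $\{\sigma_t\}$ is the modular group of $\phi$; the other definitions are recalled in Sections \ref{S:chern} and \ref{S:index}.

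\begin{theorem}\label{t:chern}
Let $\cD=(\cA,\cN,D)$ be a unital $p$-summable Lipschitz regular modular $\theta$-spectral triple with respect to $\phi$. In the even case let $\gamma$ be the grading and assume $\ker D=0$; in the odd case put $\gamma=1$. Let $m$ be an integer with the parity of $\cD$ and $m+1\geq p$. Then $[F,x_0]\cdots[F,x_m]\in\mphi$ for all $x_0,\ldots,x_m\in\cA$, and
\[
\Ch^m_\phi(\cD)(x_0,\ldots,x_m):=\tfrac12\,\phi\big(\gamma F[F,x_0]\cdots[F,x_m]\big)
\]
is a $\sigma_i$-twisted cyclic cocycle. If $\cD$ is $\cB$-invariant, the cocycle is $\cB$-reduced.
\end{theorem}

The condition $\ker D=0$ in the even case is implicit in the formula $F=D|D|^{-1}$ of \cite{Kaa}, and it cannot be dropped, see Section \ref{S:ex}. No such condition is imposed in the odd case.

The index in \cite{Kaa} measures the kernel of $PuP$ with a weight $\psi$ depending on $u$, and the cokernel with $\phi$. This raises a second question:

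\medskip
\emph{Can both dimensions be computed with a single trace?}
\medskip

They can, because $\psi=\phi(u\,\cdot\,u^*)$. After conjugating the kernel by $u$, both the index and the pairing of Chern characters are expressed by the two projections $P$ and $uPu^*$, which lie in the centralizer of $\phi$. We thus obtain Kaad's main theorem.

\begin{theorem}\label{t:index}
Let $\cD=(\cA,\cN,D)$ be a $\cB$-invariant odd unital $2n$-summable Lipschitz regular modular $\theta$-spectral triple with respect to $\phi$, and let $u\in M_k(\cA)$ be a right $\cB$-modular unitary. Then the kernel projection $K_{PuP}$ lies in the centralizer of $\psi$ and the cokernel projection $K_{Pu^*P}$ lies in the centralizer of $\phi$. Each has finite weight there, and
\[
\Ind_\phi(PuP):=\psi(K_{PuP})-\phi(K_{Pu^*P})
=\frac{(-1)^{n+1}}{2^{2n-1}}\big\langle\Ch^\phi_{2n-1}(u),\Ch_\phi^{2n-1}(\cD)\big\rangle .
\]
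\end{theorem}

The proofs occupy Sections \ref{S:prod}--\ref{S:index}. They use the spectral theorem, the normality of $\phi$ and the KMS-condition \eqref{eq:kms}, and no result of \cite{Kaa}. In particular $\cN$ is arbitrary, whereas it is semifinite in \cite{Kaa}. Section \ref{S:comp} is not needed for the proofs; it checks that our character equals Kaad's when $\cN$ is semifinite. We do not revisit his computations for quantum $SU(2)$.

\subsection{Attributions}
The definitions and both theorems, for semifinite $\cN$, are due to Kaad. Lemma \ref{l:comm} is a variant of a commutator computation in \cite{CM} and \cite[Section 5]{Kaa}, and the algebra behind the cocycle identity is that of Connes \cite[IV.1]{Con}. The idea of studying a modular unitary through the pair $(P,uPu^*)$ in the centralizer comes from \cite{CPR,CNNR}. For equivariant unitaries it also appears in the index formula outlined in \cite[Section 4]{RSY}, which adapts \cite{NT}. Lemma \ref{l:two} is a form of the trace formula of Avron, Seiler and Simon \cite{ASS}, whose semifinite version is in \cite{CP}. Dyadic decompositions are a standard tool for operator ideals, see \cite{Pie}. What we add is their use for weights in Proposition \ref{p:prod}, which replaces the derived $L^p$-spaces, and the reduction of Kaad's two-weight index to Lemma \ref{l:two}.

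\section{Products in the domain of a weight}\label{S:prod}
Let $\cN$ be a von Neumann algebra and let $\phi$ be a normal semifinite faithful weight on $\cN$ with modular group $\{\sigma_t\}$. We write $\cN^\sigma$ for the centralizer, that is, the fixed point algebra of $\{\sigma_t\}$. We write $\Nan\supseteq\cN^\sigma$ for the $*$-algebra of elements $a$ such that $t\mapsto\sigma_t(a)$ has an entire extension. The maps $\sigma_z$, $z\in\cc$, form a group of algebra automorphisms of $\Nan$ with $\sigma_z(a)^*=\sigma_{\bar z}(a^*)$.

The domain $\mphi$ is the linear span of the positive elements of finite weight. The weight extends linearly to $\mphi$, and a positive element belongs to $\mphi$ exactly when its weight is finite. We use the KMS-condition in the following standard form, see \cite[Section VIII.2]{Tak} and \cite[Section 3]{PT}: \emph{the space $\mphi$ is a bimodule over $\Nan$, and}
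\begin{equation}\label{eq:kms}
\phi(xa)=\phi(\sigma_i(a)x)\qquad x\in\mphi,\ a\in\Nan .
\end{equation}

The aim of this section is to establish the same identity for certain products whose individual factors need not belong to $\mphi$. We put
\[
\|a\|_\sigma:=\max\{\|a\|,\|\sigma_i(a)\|,\|\sigma_{-i}(a)\|\}\qquad a\in\Nan .
\]
This norm is submultiplicative and $*$-invariant, and it equals the operator norm on $\cN^\sigma$.

\begin{lemma}\label{l:pol}
Let $e\in\cN^\sigma$ be a projection with $\phi(e)<\infty$ and let $\alpha,\beta\in\Nan$ satisfy $\|\alpha\|_\sigma,\|\beta\|_\sigma\leq1$. Then $\alpha e\beta=\sum_{s=0}^3i^sY_s$, where $0\leq Y_s\leq1$ and $\phi(Y_s)\leq\phi(e)$.
\end{lemma}
\begin{proof}
By polarization we may take $Y_s=yey^*$ with $y=(\alpha+i^s\beta^*)/2$. Note that $\|y\|_\sigma\leq1$. Two applications of \eqref{eq:kms} give
\[
\phi(yey^*)=\phi\big(\sigma_i(y^*)ye\big)=\phi\big(e\,\sigma_i(y^*)y\,e\big).
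\]
This is at most $\phi(e)$, since $x\mapsto\phi(exe)$ is a positive functional of norm $\phi(e)$.
\end{proof}

\begin{prop}\label{p:prod}
Let $e_0,e_1,\ldots\in\cN^\sigma$ be projections and put $\rho:=\sum_j2^{-j}e_j$. Let $\ell\geq1$ be an integer with $\sum_j2^{-j\ell}\phi(e_j)<\infty$. Then
\[
X:=a_0\rho a_1\rho\cdots\rho a_\ell\in\mphi
\]
for all $a_0,\ldots,a_\ell\in\Nan$. Furthermore, for $a\in\Nan$ and $T_1,\ldots,T_\ell\in\Nan\,\rho$ we have
\begin{equation}\label{eq:rot}
\phi(aT_1\cdots T_\ell)=\phi\big(\sigma_i(T_\ell)\,aT_1\cdots T_{\ell-1}\big).
\end{equation}
\end{prop}
\begin{proof}
By scaling we may assume that all $\|a_r\|_\sigma\leq1$. For a tuple $J=(j_1,\ldots,j_\ell)$ of non-negative integers, put $|J|=j_1+\cdots+j_\ell$ and $X_J=a_0e_{j_1}a_1\cdots e_{j_\ell}a_\ell$. Then $X=\sum_J2^{-|J|}X_J$, with absolute convergence in norm.

We apply Lemma \ref{l:pol} to $X_J$, taking for $e$ an occurrence of $e_{\min J}$. This gives $X_J=\sum_si^sY_{J,s}$ with $0\leq Y_{J,s}\leq1$ and $\phi(Y_{J,s})\leq\phi(e_{\min J})$. When $\min J=j$, all entries of $J$ are at least $j$. Hence
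\begin{equation}\label{eq:geo}
\sum_J2^{-|J|}\phi(e_{\min J})\leq\sum_j\phi(e_j)\Big(\sum_{r\geq j}2^{-r}\Big)^\ell
=2^\ell\sum_j2^{-j\ell}\phi(e_j)<\infty .
\end{equation}
By normality, each of the four positive operators $\sum_J2^{-|J|}Y_{J,s}$ has the finite weight $\sum_J2^{-|J|}\phi(Y_{J,s})$. We conclude that $X\in\mphi$ and that
\begin{equation}\label{eq:sum}
\phi(X)=\sum_J2^{-|J|}\phi(X_J),
\end{equation}
where the series converges absolutely.

To prove \eqref{eq:rot}, write $T_\ell=c\rho$ with $c\in\Nan$ and put $Y=aT_1\cdots T_{\ell-1}$. By \eqref{eq:kms} we have $\phi(ye_j)=\phi(e_jye_j)=\phi(e_jy)$ for all $y\in\Nan$. The expansions \eqref{eq:sum} of $\phi(Yc\rho)$ and $\phi(\rho Yc)$ therefore have the same terms. Since $\rho Y\in\mphi$, we get from \eqref{eq:kms} that
\[
\phi(YT_\ell)=\phi(\rho Yc)=\phi\big(\sigma_i(c)\rho Y\big)=\phi\big(\sigma_i(T_\ell)Y\big).\qedhere
\]
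\end{proof}

\section{The Chern character of a modular spectral triple}\label{S:chern}
In this section we prove Theorem \ref{t:chern}. We keep $\cN$ and $\phi$ as above, with $\cN$ acting on a Hilbert space.

\subsection{Modular spectral triples}
We recall the definition from \cite[Section 5]{Kaa}, leaving out the requirements that we do not use.

\begin{dfn}
A \emph{unital $p$-summable Lipschitz regular modular $\theta$-spectral triple} $\cD=(\cA,\cN,D)$, where $p\in[1,\infty)$, consists of the following.
\begin{enumerate}
\item A unital $*$-subalgebra $\cA\subseteq\Nan$ which is invariant under all $\sigma_z$, and an algebra automorphism $\theta$ of $\cA$.
\item A selfadjoint operator $D$ affiliated with $\cN^\sigma$ such that $\phi((1+D^2)^{-p/2})<\infty$.
\end{enumerate}
Each $x\in\cA$ is required to preserve $\Dom(D)$, and the twisted commutators
\[
[D,x]_\theta=Dx-\theta(x)D,\qquad [|D|,x]_\theta=|D|x-\theta(x)|D|
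\]
are required to extend to elements of $\Nan$.

The triple is \emph{even} if it comes with a selfadjoint unitary $\gamma\in\cN^\sigma$ which commutes with $\cA$ and anticommutes with $D$, and \emph{odd} otherwise. It is \emph{$\cB$-invariant} for a subalgebra $\cB\subseteq\cA\cap\cN^\sigma$ if $[D,b]=0$ for all $b\in\cB$.
\end{dfn}

We fix such a triple and define the following elements of $\cN^\sigma$:
\[
P=1_{[0,\infty)}(D),\qquad F=2P-1,\qquad e_j=1_{[2^j,2^{j+1})}(1+|D|),\qquad\rho=\sum_{j\geq0}2^{-j}e_j .
\]
Then $(1+|D|)^{-1}\leq\rho\leq2(1+|D|)^{-1}$. As these are functions of $D$, we have $(1+|D|)^{-1}\in\cN^\sigma\rho$ and
\[
\sum_j2^{-jp}\phi(e_j)=\phi(\rho^p)\leq2^p\phi\big((1+D^2)^{-p/2}\big)<\infty .
\]
Thus Proposition \ref{p:prod} applies for every integer $\ell\geq p$.

\begin{lemma}\label{l:comm}
We have $[F,x]\in\Nan\,\rho$ for all $x\in\cA$.
\end{lemma}
\begin{proof}
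Put $y=\theta^{-1}(x)$. Since $F|D|=D$, we may compute on $\Dom(D)$ that
\[
[F,x]\,|D|=F\big(|D|y-[|D|,y]_\theta\big)-\big(Dy-[D,y]_\theta\big)=[D,y]_\theta-F[|D|,y]_\theta .
\]
Hence $[F,x](1+|D|)$ extends to some $a\in\Nan$, and $[F,x]=a(1+|D|)^{-1}$.
\end{proof}

\subsection{The cocycle}
A \emph{$\sigma_i$-twisted cyclic $m$-cochain}, see \cite{KMT}, is a multilinear map $c:\cA^{m+1}\to\cc$ with
\[
c(x_0,\ldots,x_m)=(-1)^mc(\sigma_i(x_m),x_0,\ldots,x_{m-1}).
\]
It is a \emph{cocycle} if its coboundary
\[
\begin{split}
(b^\sigma c)(x_0,\ldots,x_{m+1})={}&\sum_{j=0}^m(-1)^jc(x_0,\ldots,x_jx_{j+1},\ldots,x_{m+1})\\
&+(-1)^{m+1}c(\sigma_i(x_{m+1})x_0,x_1,\ldots,x_m)
\end{split}
\]
vanishes. It is \emph{$\cB$-reduced} if it vanishes whenever an argument lies in $\cB$ and if, for $b\in\cB$,
\[
c(\ldots,x_jb,x_{j+1},\ldots)=c(\ldots,x_j,bx_{j+1},\ldots),\quad c(x_0,\ldots,x_mb)=c(bx_0,\ldots,x_m).
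\]
These conditions say precisely that $c$ is a linear functional on the reduced chain space $C^\lambda_m(\cA/\cB,\sigma_i)$ of \cite[Section 3]{Kaa}.

\begin{proof}[Proof of Theorem \ref{t:chern}]
Write $dx=[F,x]$, $G=\gamma F$, $\omega=dx_0\cdots dx_m$ and $c=2\Ch^m_\phi(\cD)$. By Lemma \ref{l:comm} and Proposition \ref{p:prod}, every product of analytic operators with at least $m+1$ factors of the form $dx$ lies in $\mphi$. This covers all arguments of $\phi$ below. We have $\sigma_i(dx)=d\sigma_i(x)$ and
\[
F\,dx=-dx\,F,\qquad\gamma F=(-1)^{m+1}F\gamma,\qquad G\,dx=(-1)^mdx\,G .
\]
The middle identity is where $\ker D=0$ enters in the even case. The twisted cyclicity of $c$ now follows from \eqref{eq:rot}:
\[
\phi(G\omega)=\phi\big(d\sigma_i(x_m)\,G\,dx_0\cdots dx_{m-1}\big)=(-1)^m\phi\big(G\,d\sigma_i(x_m)\,dx_0\cdots dx_{m-1}\big).
\]

Next, put $y=\sigma_i(x_{m+1})$. By the Leibniz rule the sum defining the coboundary telescopes, and
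\[
\begin{split}
(b^\sigma c)(x_0,\ldots,x_{m+1})={}&\phi(Gx_0\,dx_1\cdots dx_{m+1})-(-1)^m\phi(G\,dy\,x_0\,dx_1\cdots dx_m)\\
&+(-1)^m\big(\phi(G\omega x_{m+1})-\phi(Gy\omega)\big).
\end{split}
\]
The first two terms cancel by \eqref{eq:rot} and the relation $dy\,G=(-1)^mG\,dy$. By \eqref{eq:kms}, the last bracket equals $\phi((yG-Gy)\omega)=-\phi(Z)$, where $Z=\gamma\,dy\,\omega$. But $FZF=-Z$, whereas $\phi(FZF)=\phi(Z)$ by \eqref{eq:kms}. Thus $\phi(Z)=0$ and $c$ is a cocycle.

Finally, suppose that $\cD$ is $\cB$-invariant and let $b\in\cB$. Then $b$ commutes with the resolvents of $D$, hence with $F$. So $db=0$, $d(xb)=(dx)b$ and $d(bx)=b\,dx$. Moreover $\phi(G\omega b)=\phi(Gb\omega)$ by \eqref{eq:kms}. These identities show that $c$ is $\cB$-reduced.
\end{proof}

\section{The twisted index pairing}\label{S:index}
In this section we prove Theorem \ref{t:index}. We start with a statement about two projections, and then show that both sides of the index formula reduce to it.

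\subsection{Two projections in the centralizer}
We write $P^\perp=1-P$, and $P\wedge Q$ for the projection onto the intersection of the ranges of $P$ and $Q$.

\begin{lemma}\label{l:two}
Let $P,Q\in\cN^\sigma$ be any two projections and put $F=2P-1$ and $S=(P-Q)^{2n}$, where $n\geq1$. If $\phi(S)<\infty$, then $P\wedge Q^\perp$ and $P^\perp\wedge Q$ have finite weight and
\[
\phi(FS)=\phi(P\wedge Q^\perp)-\phi(P^\perp\wedge Q).
\]
\end{lemma}
\begin{proof}
Both projections are dominated by $S$, so they have finite weight. Since $P(P-Q)^2=P-PQP=(P-Q)^2P$, the operator $S$ commutes with $P$, and likewise with $Q$. The selfadjoint operator $C=i[P,Q]$ anticommutes with $2P-1$ and with $2Q-1$. Its sign $W=\operatorname{sgn}(C)\in\cN^\sigma$ therefore anticommutes with $F$ and commutes with $S$. By \eqref{eq:kms},
\[
\phi(FSW^2)=\phi(WFSW)=-\phi(FSW^2),
\]
so this number is zero.

The range of $1-W^2$ is $\ker C$. This space is invariant under $P$ and $Q$, and they commute on it. It is thus the sum of the ranges of $P\wedge Q$, $P\wedge Q^\perp$, $P^\perp\wedge Q$ and $P^\perp\wedge Q^\perp$. On these ranges $FS$ acts as $0$, $1$, $-1$ and $0$. Hence $FS(1-W^2)=P\wedge Q^\perp-P^\perp\wedge Q$, and the formula follows.
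\end{proof}

\subsection{Modular unitaries}
Let $\cD$ be as in Theorem \ref{t:index}, where $\cB\subseteq\cA\cap\cN^\sigma$ is a unital $*$-subalgebra. We keep the symbols $P$, $F$ and $\phi$ for the diagonal matrices $P\otimes1_k$, $F\otimes1_k$ and the weight $x\mapsto\sum_j\phi(x_{jj})$ on $M_k(\cN)$. The modular group of this weight acts entrywise. The next definition is taken from \cite[Sections 6 and 7]{Kaa}.

\begin{dfn}
A unitary $u\in M_k(\cA)$ is \emph{right $\cB$-modular} if $g_z:=u^*\sigma_z(u)\in GL_k(\cB)$ for all $z\in\cc$. Its \emph{Chern character} is the chain
\[
\Ch^\phi_{2n-1}(u):=\sum_{j_1,\ldots,j_{2n}}u_{j_1j_2}\otimes(u^*)_{j_2j_3}\otimes\cdots\otimes u_{j_{2n-1}j_{2n}}\otimes(u^*)_{j_{2n}j_1},
\]
and the pairing with a reduced cochain is given by evaluation. We let $K_{PuP}$ and $K_{Pu^*P}$ be the projections onto the kernels of $PuP+P^\perp$ and $Pu^*P+P^\perp$. Finally, we put $g=g_{-i}$ and $\psi(x)=\phi(g^{1/2}xg^{1/2})$ for $x\in M_k(\cN)_+$.
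\end{dfn}

\begin{lemma}\label{l:mod}
The element $g$ is positive and equals $\sigma_i(u^*)u$. We have $\psi(x)=\phi(uxu^*)$ for all $x\in M_k(\cN)_+$, and the projection $Q:=uPu^*$ lies in the centralizer of $\phi$.
\end{lemma}
\begin{proof}
Since $\sigma_z$ fixes $\cB$, we have $g_{z+w}=u^*\sigma_z(ug_w)=g_zg_w$. Inverting $\sigma_z(u)=ug_z$ thus gives $\sigma_z(u^*)=g_{-z}u^*$. It follows that $\sigma_i(u^*)u=g$ and that
\[
\sigma_{-i/2}(u)^*\sigma_{-i/2}(u)=\sigma_{i/2}(u^*)\sigma_{-i/2}(u)=g_{-i/2}^2=g,
\]
so $g$ is positive. If $\phi(x)<\infty$, then \eqref{eq:kms} gives $\phi(uxu^*)=\phi(gx)=\psi(x)$. If $\phi(x)=\infty$, then both sides are infinite, since $u$ and $g^{1/2}$ are invertible in $M_k(\Nan)$ and the domain of $\phi$ is a bimodule over this algebra. Finally, $P$ commutes with $M_k(\cB)$, so $\sigma_t(Q)=ug_tPg_{-t}u^*=Q$.
\end{proof}

We note that the pairing with $\Ch^\phi_{2n-1}(u)$ vanishes on the coboundary of any reduced cochain. Indeed, after summing over the contracted index, each term has an argument which is an entry of $uu^*$, $u^*u$ or $\sigma_i(u^*)u$, and these entries lie in $\cB$. The pairing thus only depends on the reduced cohomology class.

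\begin{proof}[Proof of Theorem \ref{t:index}]
Put $S=(P-Q)^{2n}$. We have $[F,u]u^*=2(P-Q)=-u[F,u^*]$, and hence
\[
\big([F,u][F,u^*]\big)^n=(-4)^nS .
\]
By Theorem \ref{t:chern} the entries of this matrix lie in $\mphi$, so $\phi(S)<\infty$. Summing over the diagonal, we get
\begin{equation}\label{eq:pair}
\big\langle\Ch^\phi_{2n-1}(u),\Ch_\phi^{2n-1}(\cD)\big\rangle
=\tfrac12\phi\Big(F\big([F,u][F,u^*]\big)^n\Big)=(-1)^n2^{2n-1}\phi(FS).
\end{equation}

On the other hand, the kernel of $PuP+P^\perp$ consists of the vectors $\xi$ with $P\xi=\xi$ and $Pu\xi=0$, and similarly for $u^*$. This means that
\[
uK_{PuP}u^*=P^\perp\wedge Q\qquad\text{and}\qquad K_{Pu^*P}=P\wedge Q^\perp .
\]
By Lemmas \ref{l:mod} and \ref{l:two}, these two projections lie in the centralizer of $\phi$ and have finite weight. Since $\psi=\phi(u\,\cdot\,u^*)$, the projection $K_{PuP}$ lies in the centralizer of $\psi$ and has finite $\psi$-weight. The same two lemmas give
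\[
\Ind_\phi(PuP)=\phi(P^\perp\wedge Q)-\phi(P\wedge Q^\perp)=-\phi(FS).
\]
Comparing with \eqref{eq:pair} completes the proof.
\end{proof}

\section{Comparison with the derived $L^1$-space}\label{S:comp}
Suppose now that $\cN$ has a normal semifinite faithful trace $\tau$. Let $\Delta$ be the Radon--Nikodym derivative, so that $\phi=\tau(\Delta\,\cdot)$ and $\sigma_t=\Delta^{it}\cdot\Delta^{-it}$, see \cite{PT}. In \cite{Kaa}, an analytic operator $X$ is called derived integrable when $\Delta\sigma_{it}(X)\in L^1(\tau)$ for all real $t$, with locally bounded norm, and $\phi(X)$ then stands for $\tau(\Delta X)$. We check that the two readings of the Chern character agree. We use the fact that a $\tau$-measurable operator has no proper closed extension affiliated with $\cN$, see \cite[Chapter I]{Ter}.

\begin{prop}
The product $X$ in Proposition \ref{p:prod} is derived integrable, and $\tau(\Delta X)=\phi(X)$.
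\end{prop}
\begin{proof}
Normalize the coefficients and write $X_J=\alpha e\beta$ with $e=e_{\min J}$, as in that proof. Since $e$ commutes with $\Delta$, the operator $\Delta e$ is positive with $\tau(\Delta e)=\phi(e)<\infty$. The closed operator $\Delta X_J$ extends $\sigma_{-i}(\alpha)(\Delta e)\beta$. Hence $\Delta X_J\in L^1(\tau)$, with norm at most $\phi(e)$, and by \eqref{eq:kms}
\[
\tau(\Delta X_J)=\phi\big(e\beta\sigma_{-i}(\alpha)e\big)=\phi(X_J).
\]
By \eqref{eq:geo} and \eqref{eq:sum}, the series $\sum_J2^{-|J|}\Delta X_J$ converges in $L^1(\tau)$ to an operator $Z$ with $\tau(Z)=\phi(X)$. For $f=1_{[0,r]}(\Delta)$ we get $fZ=(\Delta f)X$ by taking limits in measure. Letting $r\to\infty$ shows that $\Delta X$ extends $Z$, so $\Delta X=Z$. Undoing the normalization, we have $\|\Delta X\|_1\leq M\prod_r\|a_r\|_\sigma$ with $M$ independent of the coefficients. Applying this to the coefficients $\sigma_{it}(a_r)$ gives the required bound for $\sigma_{it}(X)$.
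\end{proof}

\begin{remark}
In \cite[Section 7]{Kaa} the index formula is also stated for modular Fredholm modules. There the derived spaces enter the definitions: the character is given by $\tau(\Delta\,\cdot)$, and summability gives $\Delta^{1/(2n)}[F,x]\in L^{2n}(\tau)$. Section \ref{S:index} proves that version as well, because apart from the existence of the character it only uses summability through $\phi(S)<\infty$. Indeed, $P-Q=\frac12[F,u]u^*$ commutes with $\Delta$ by Lemma \ref{l:mod}, so that
\[
\phi(S)=\big\|\Delta^{1/(2n)}(P-Q)\big\|_{2n}^{2n}<\infty .
\]
Moreover $\tau(\Delta FS)=\phi(FS)$, since $FS=PS-P^\perp S$ is a difference of positive elements of finite weight in the centralizer.
\end{remark}

\section{Example: Matrix algebras}\label{S:ex}
We end with two finite-dimensional examples, both with $\theta=\mathrm{id}$. The standard matrix units are denoted by $E_{rs}$.

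The first one illustrates the twist and checks the constant in Theorem \ref{t:index}. Let $\cA=\cN=M_2(\cc)$ and $\phi(x)=\lambda_1x_{11}+\lambda_2x_{22}$ with $\lambda_1,\lambda_2>0$. Let $D=F=E_{11}-E_{22}$ and let $\cB$ be the diagonal matrices. The unitary $u=E_{12}+E_{21}$ is right $\cB$-modular. Here $K_{PuP}=K_{Pu^*P}=E_{11}$, and yet
\[
\Ind_\phi(PuP)=\phi(uE_{11}u^*)-\phi(E_{11})=\lambda_2-\lambda_1 .
\]
Since $[F,u][F,u^*]=-4$, the pairing of Chern characters is $\frac12(-4)^n(\lambda_1-\lambda_2)$, in agreement with the theorem.

The second one shows that the even case of Theorem \ref{t:chern} needs $\ker D=0$. Let $\cN=M_3(\cc)$ with the usual trace, $\cA=M_2(\cc)\oplus\cc$, $\gamma=\operatorname{diag}(1,1,-1)$ and $D=E_{13}+E_{31}$. The formula for $\Ch^0_\phi(\cD)$ then gives $x\mapsto x_{11}-x_{33}$, which is not a trace on $\cA$.

\begin{thebibliography}{CNNR}

\bibitem[ASS]{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

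\bibitem[CNNR]{CNNR} A. L. Carey, S. Neshveyev, R. Nest and A. Rennie, \emph{Twisted cyclic theory, equivariant $KK$-theory and KMS states}, J. Reine Angew. Math. \textbf{650} (2011), 161--191. arXiv:0808.3029.

\bibitem[CP]{CP} A. L. Carey and J. Phillips, \emph{Spectral flow in Fredholm modules, eta invariants and the JLO cocycle}, K-Theory \textbf{31} (2004), 135--194.

\bibitem[CPR]{CPR} A. L. Carey, J. Phillips and A. Rennie, \emph{Twisted cyclic theory and an index theory for the gauge invariant KMS state on Cuntz algebras}, arXiv:0801.4605.

\bibitem[Con]{Con} A. Connes, \emph{Noncommutative geometry}, Academic Press, San Diego, 1994.

\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Aspects Math. E38, Vieweg, 2008, 57--71.

\bibitem[Kaa]{Kaa} J. Kaad, \emph{On modular semifinite index theory}, arXiv:1111.6546.

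\bibitem[KMT]{KMT} J. Kustermans, G. J. Murphy and L. Tuset, \emph{Differential calculi over quantum groups and twisted cyclic cocycles}, J. Geom. Phys. \textbf{44} (2003), 570--594.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Hopf algebra equivariant cyclic cohomology, K-theory and index formulas}, K-Theory \textbf{31} (2004), 357--378. arXiv:math/0304001.

\bibitem[PT]{PT} G. K. Pedersen and M. Takesaki, \emph{The Radon--Nikodym theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem[Pie]{Pie} A. Pietsch, \emph{Eigenvalues and $s$-numbers}, Cambridge University Press, 1987.

\bibitem[RS]{RS} A. Rennie and R. Senior, \emph{The resolvent cocycle in twisted cyclic cohomology and a local index formula for the Podle\'s sphere}, arXiv:1111.5862.

\bibitem[RSY]{RSY} A. Rennie, A. Sitarz and M. Yamashita, \emph{Twisted cyclic cohomology and modular Fredholm modules}, SIGMA \textbf{9} (2013), 051. arXiv:1111.6328.

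\bibitem[Tak]{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia Math. Sci. 125, Springer, 2003.

\bibitem[Ter]{Ter} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, University of Copenhagen, 1981.

\end{thebibliography}

\end{document}
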